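\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Del}{\Delta}

\begin{document}

\title[Vanishing viscosity rates by the maximum principle]
{A Maximum Principle Proof of the Vanishing Viscosity Rate for Possibly
Degenerate Viscous Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Qi's \(O(\ep|\log\ep|)\) convergence rate for the
vanishing viscosity approximation \(u^\ep\) of a uniformly convex, possibly
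degenerate viscous Hamilton--Jacobi equation on the torus. One application of
the maximum principle shows that \(|\partial_\ep u^\ep|\) is bounded by a
multiple of \(1+\log(M-\Del u^\ep)\), for a suitable constant \(M\). The rate
follows because the equation itself gives \(|\Del u^\ep|\le C/\ep\). Jensen's
inequality then yields a stronger form of Qi's averaged \(O(\ep)\) estimate.
No adjoint equation, kernel bound, or entropy estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix \(T>0\), let \(\T^n=\R^n/\Z^n\), and put \(Q=\T^n\times[0,T]\). We compare
the viscosity solution \(u\) of
\begin{equation}\label{eq:limit}
\begin{cases}
u_t+H(x,Du)=a(x)\Del u & \text{in } \T^n\times(0,T],\\[1mm]
u(\cdot,0)=g & \text{on } \T^n,
\end{cases}
\end{equation}
with the solution \(u^\ep\), \(0<\ep<1\), of the uniformly parabolic problem
\begin{equation}\label{eq:eps}
\begin{cases}
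u^\ep_t+H(x,Du^\ep)=(a(x)+\ep)\Del u^\ep & \text{in } \T^n\times(0,T],\\[1mm]
u^\ep(\cdot,0)=g & \text{on } \T^n .
\end{cases}
\end{equation}
Our hypotheses are those of Qi \cite{Qi}. For some constants \(\theta,C_0>0\),
\begin{equation}\label{eq:hyp}
\left\{
\begin{aligned}
&g,a\in C^2(\T^n),\qquad a\ge0,\qquad H\in C^2(\T^n\times\R^n),\\
&D^2_{pp}H(x,p)\ge\theta I_n,\qquad |D_xH(x,p)|\le C_0(1+|p|^2)
\quad\text{on }\T^n\times\R^n .
\end{aligned}
\right.
\end{equation}

We take the usual qualitative theory for granted \cite{LSU,CIL,CGMT}. Problem
\eqref{eq:eps} has a unique classical solution, which is smooth on \(Q\) when
the data are smooth. Problem \eqref{eq:limit} has a unique Lipschitz viscosity
solution. Uniform limits of viscosity solutions are viscosity solutions when
the data converge locally uniformly. In view of the classical bound
\begin{equation}\label{eq:lip}
\|u^\ep_t\|_{L^\infty(Q)}+\|Du^\ep\|_{L^\infty(Q)}\le C,
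\end{equation}
whose proof is recalled in Lemma~\ref{lem:standard}, it follows that
\(u^\ep\to u\) uniformly on \(Q\).

\subsection{Background and motivation}

For \(a\equiv0\) and a general Hamiltonian, the error \(u^\ep-u\) is
\(O(\sqrt\ep)\) \cite{CL}. Evans \cite{Evans} reproved this with his nonlinear
adjoint method, which was extended to static problems by Tran \cite{Tran} and
to degenerate viscous equations by Cagnetti, Gomes, Mitake, and Tran
\cite{CGMT}. An upper bound on \(\Del u^\ep\) gives the one-sided estimate
\(u^\ep-u\le C\ep\); see Lions \cite{Lions} and Camilli, Goffi, and Mendico
\cite{CGM}. The difficulty in the uniformly convex case is the bound from
below.

For quadratic Hamiltonians and \(a\equiv0\), the rate \(O(\ep|\log\ep|)\) was
found in one dimension by Qian, Sprekeler, Tran, and Yu \cite{QSTY}, and in all
dimensions by Chaintron and Daudin \cite{CD1}. Uniformly convex Hamiltonians
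were treated independently by Cirant and Goffi \cite{CG} and by Chaintron and
Daudin \cite{CD2}. The papers \cite{CD1,CD2} also show that the logarithm is
necessary. For related rates in periodic homogenization, see \cite{LTY,LWZ}.

Qi \cite{Qi} extended the method of Cirant and Goffi to variable \(a\ge0\). His
proof uses a pointwise bound for the fundamental solution of the adjoint
equation, estimates of its entropy and Fisher information, two weighted
Hessian estimates, and a splitting of the time interval. The proof in
\cite{CD2}, for \(a\equiv0\), combines sup-convolution with the entropy of a
Fokker--Planck flow. We know of no earlier proof for general uniformly convex
\(H\) that avoids such a flow, even when \(a\equiv0\). The purpose of this paper
is to show that the maximum principle suffices.

\subsection{Main results}

The first result is \cite[Theorem~1.1]{Qi}.

\begin{thm}\label{thm:pointwise}
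Assume \eqref{eq:hyp}. There is a constant \(C>0\) such that, for all
\(0<\ep<1\),
\begin{equation}\label{eq:rate}
\|u^\ep-u\|_{L^\infty(Q)}\le C\ep\bigl(1+|\log\ep|\bigr).
\end{equation}
\end{thm}

The same argument gives an averaged estimate with no logarithm of \(\ep\).

\begin{thm}\label{thm:average}
Assume \eqref{eq:hyp}. There is a constant \(C>0\) such that, for all
\(0<\ep<1\), all \(t\in[0,T]\), and every probability density
\(r\in C^\infty(\T^n)\),
\begin{equation}\label{eq:average}
\int_{\T^n}|u^\ep(x,t)-u(x,t)|\,r(x)\,dx
\le C\ep\Bigl(1+\log\bigl(1+\|Dr\|_{L^1(\T^n)}\bigr)\Bigr).
\end{equation}
\end{thm}

Since \(1+\log y\le2\sqrt y\) for \(y\ge1\), this contains
\cite[Theorem~1.2]{Qi}, which bounds \(\bigl|\int(u^\ep-u)(x,T)\,r\,dx\bigr|\)
by \(C\ep\bigl(1+\|Dr\|_{L^1}+\int r|\log r|\,dx\bigr)^{1/2}\).

\subsection{Idea of the proof}

Let \(L\) be the linearization of \eqref{eq:eps}, and write
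\(w=\partial_\ep u^\ep\) and \(\phi=\Del u^\ep\). Suppose for the moment that
\(a\equiv0\). Differentiating the equation and using uniform convexity, one
finds a constant \(\kappa>0\) with
\[
Lw=\phi,\qquad L\phi\le-\kappa\phi^2+C .
\]
The second relation bounds \(\phi\) from above, say by \(M-1\). Dividing it by
\(M-\phi\) turns the quadratic term into a linear one:
\[
L\log(M-\phi)\ge-\kappa\phi-C .
\]
Thus \(\phi\) cancels in \(L\bigl(\kappa w+\log(M-\phi)\bigr)\), and the maximum
principle gives \(\kappa w\ge-\log(M-\phi)-C\). Inside the logarithm, the crude
bound \(|\phi|\le C/\ep\) is enough. A variable coefficient \(a\) adds a term
\(2Da\cdot D\phi\), which is absorbed by the square that appears when \(L\) is
applied to a logarithm.

Several ingredients are borrowed. Differentiation in \(\ep\) is classical
\cite{FS} and is also the first step in \cite{CG,Qi}. The inequality
\eqref{eq:riccati} for \(\phi\), and the use of \(|Da|^2\le Ca\) against the
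extra term, appear in \cite{Qi}. The bound \(|\phi|\le C/\ep\) is noted in
\cite{CG}. Applying the maximum principle to the logarithm of a shifted
Laplacian plus a multiple of another function is familiar from the Aubin--Yau
estimate for the complex Monge--Amp\`ere equation \cite{Aubin,Yau}. What we
believe to be new is the comparison of \(\partial_\ep u^\ep\) with
\(\log(M-\Del u^\ep)\) in Proposition~\ref{prop:key}.

Theorem~\ref{thm:pointwise} is proved in Section~\ref{sec:pointwise}, and
Theorem~\ref{thm:average} in Section~\ref{sec:average}.

\section{Pointwise estimates}\label{sec:pointwise}

Constants below depend only on \(n,T,\theta,C_0\), the \(C^2\) norms of \(g\)
and \(a\), and the \(C^2\) bounds of \(H\) on compact sets. We may therefore
assume that \(g,a,H\) are smooth. Indeed, mollification preserves
\eqref{eq:hyp} and these bounds, uniformly in the mollification parameter. By
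\eqref{eq:lip}, stability, and uniqueness, the solutions for the mollified data
converge uniformly to \(u^\ep\) and \(u\), so \eqref{eq:rate} and
\eqref{eq:average} pass to the limit.

Set
\[
A:=a+\ep,\qquad Lf:=f_t+D_pH(x,Du^\ep)\cdot Df-A\Del f .
\]
We use the maximum principle in the following form. If \(f\in C^{2,1}(Q)\)
attains its maximum at a point with \(t>0\), then \(Df=0\) and \(Lf\ge0\) there.
Consequently, for a constant \(K\),
\begin{equation}\label{eq:mp}
Lf\le K\ \text{ in }Q
\quad\Longrightarrow\quad
f\le\max_{\T^n}f(\cdot,0)+Kt\ \text{ in }Q .
\end{equation}

The first lemma is classical and is proved only for completeness.

\begin{lem}\label{lem:standard}
We have \(|Da|^2\le Ca\) on \(\T^n\), and \eqref{eq:lip} holds.
\end{lem}

\begin{proof}
Let \(\Lambda=1+\|D^2a\|_{L^\infty}\). By Taylor's formula,
\[
0\le a\bigl(x-\Lambda^{-1}Da(x)\bigr)\le a(x)-\frac{|Da(x)|^2}{2\Lambda},
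\]
which is the first claim. Next, \(Lu^\ep_t=0\) and
\(u^\ep_t(\cdot,0)=A\Del g-H(x,Dg)\), so \(|u^\ep_t|\le C\) by \eqref{eq:mp}.
Finally, \eqref{eq:hyp}, the first claim, and Young's inequality give
\begin{align*}
L\bigl(\tfrac12|Du^\ep|^2\bigr)
&=-A|D^2u^\ep|^2-D_xH\cdot Du^\ep+(Da\cdot Du^\ep)\Del u^\ep\\
&\le-\tfrac12A|D^2u^\ep|^2+C(1+|Du^\ep|^3).
\end{align*}
If \(|Du^\ep|\) attains its maximum at a point with \(t>0\), then at that point
\[
H(x,Du^\ep)^2=(A\Del u^\ep-u^\ep_t)^2\le CA|D^2u^\ep|^2+C\le C(1+|Du^\ep|^3).
\]
Since \(H(x,p)\ge\frac\theta4|p|^2-C\), the maximum is at most \(C\). Otherwise
it equals \(\max|Dg|\).
\end{proof}

From now on, \(\phi:=\Del u^\ep\) and \(\kappa:=\theta/(2n)\).

\begin{lem}\label{lem:laplacian}
In \(Q\) we have
\begin{equation}\label{eq:riccati}
L\phi\le 2Da\cdot D\phi-\kappa\phi^2+C .
\end{equation}
Moreover, there is a constant \(M\ge1\), independent of \(\ep\), such that
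\begin{equation}\label{eq:range}
1\le M-\phi\le\frac{C}{a+\ep}.
\end{equation}
\end{lem}

\begin{proof}
Take the Laplacian of \eqref{eq:eps}. Summing over repeated indices, and using
\eqref{eq:hyp} and \eqref{eq:lip}, we obtain
\begin{align*}
L\phi-2Da\cdot D\phi
&=-H_{p_jp_k}u^\ep_{x_ix_j}u^\ep_{x_ix_k}
-2H_{x_ip_j}u^\ep_{x_ix_j}-H_{x_ix_i}+\phi\,\Del a\\
&\le-\theta|D^2u^\ep|^2+C(1+|D^2u^\ep|)
\le-\tfrac\theta2|D^2u^\ep|^2+C .
\end{align*}
As \(\phi^2\le n|D^2u^\ep|^2\), this proves \eqref{eq:riccati}.

If \(\phi\) attains its maximum at a point with \(t>0\), then
\(\kappa\phi^2\le C\) there by \eqref{eq:riccati}. Otherwise
\(\phi\le\max\Del g\). Hence \(\phi\le M-1\) for some constant \(M\ge1\). The
upper bound in \eqref{eq:range} holds because
\((a+\ep)\phi=u^\ep_t+H(x,Du^\ep)\) is bounded, by \eqref{eq:lip}.
\end{proof}

The map \(\ep\mapsto u^\ep\) is \(C^1\) with values in
\(C^{2+\alpha,1+\alpha/2}(Q)\), \(0<\alpha<1\). This follows from the implicit
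function theorem, since by linear Schauder theory \cite{LSU} the operator \(L\)
is an isomorphism from \(\{f\in C^{2+\alpha,1+\alpha/2}(Q):f(\cdot,0)=0\}\) onto
\(C^{\alpha,\alpha/2}(Q)\). The derivative \(w:=\partial_\ep u^\ep\) solves
\begin{equation}\label{eq:w}
Lw=\phi\quad\text{in }Q,\qquad w(\cdot,0)=0 .
\end{equation}
The next proposition is the key step.

\begin{prop}\label{prop:key}
For all \(0<\ep<1\),
\begin{equation}\label{eq:key}
|\partial_\ep u^\ep|\le C+\frac1\kappa\log\bigl(M-\Del u^\ep\bigr)
\qquad\text{in }Q .
\end{equation}
\end{prop}

\begin{proof}
Let \(\psi:=\log(M-\phi)\), so that \(\psi\ge0\) and
\(D\psi=-D\phi/(M-\phi)\). The chain rule and \eqref{eq:riccati} give
\[
L\psi=\frac{-L\phi}{M-\phi}+A|D\psi|^2
\ge\frac{\kappa\phi^2-C}{M-\phi}+2Da\cdot D\psi+A|D\psi|^2 .
\]
Because \(\phi^2\ge-(M+\phi)(M-\phi)\) and \(M-\phi\ge1\), the fraction on the
right is at least \(-\kappa(M+\phi)-C\). Completing the square and using
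Lemma~\ref{lem:standard}, we see that the other two terms add up to at least
\(-|Da|^2/A\ge-C\). Hence \(L\psi\ge-\kappa\phi-C\), and \eqref{eq:w} yields
\[
L(\kappa w+\psi)\ge-C .
\]
At \(t=0\) we have \(\kappa w+\psi=\psi\ge0\). Applying \eqref{eq:mp} to
\(-(\kappa w+\psi)\), we get \(\kappa w\ge-\psi-Ct\). On the other hand,
\(Lw=\phi\le M\), so \(w\le Mt\) by \eqref{eq:mp}. These two bounds prove
\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By \eqref{eq:key} and \eqref{eq:range}, \(|\partial_su^s|\le C(1+|\log s|)\) in
\(Q\) for \(0<s<1\). Since \(u^s\to u\) uniformly as \(s\to0\),
\begin{equation}\label{eq:integrate}
|u^\ep-u|\le\int_0^\ep|\partial_su^s|\,ds
\le C\int_0^\ep(1+|\log s|)\,ds=C\ep\bigl(2+|\log\ep|\bigr).
\end{equation}
This is \eqref{eq:rate}.
\end{proof}

\begin{rem}
The bound \(w\le Mt\) gives \(u^\ep-u\le Mt\ep\). Also, where \(a(x)>0\),
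\eqref{eq:range} gives \(M-\Del u^s\le C/a(x)\) for all \(s\), and hence
\[
|u^\ep(x,t)-u(x,t)|\le C\ep\bigl(1+|\log a(x)|\bigr).
\]
So the logarithmic loss is one-sided, and it can occur only near the zero set
of \(a\).
\end{rem}

\section{The averaged estimate}\label{sec:average}

Averaging \eqref{eq:key} against \(r\) allows us to move one derivative from
\(u^\ep\) onto \(r\).

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Fix \(t\in[0,T]\) and \(0<s<1\). Jensen's inequality for the probability
measure \(r\,dx\), an integration by parts, and \eqref{eq:lip} give
\begin{align*}
\int_{\T^n}\log(M-\Del u^s)\,r\,dx
&\le\log\int_{\T^n}(M-\Del u^s)\,r\,dx
=\log\Bigl(M+\int_{\T^n}Du^s\cdot Dr\,dx\Bigr)\\
&\le C+\log\bigl(1+\|Dr\|_{L^1(\T^n)}\bigr).
\end{align*}
Therefore, by \eqref{eq:key},
\[
\int_{\T^n}|\partial_su^s(x,t)|\,r(x)\,dx
\le C\Bigl(1+\log\bigl(1+\|Dr\|_{L^1(\T^n)}\bigr)\Bigr).
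\]
Integrating over \(s\in(0,\ep)\) and using the first inequality in
\eqref{eq:integrate}, we obtain \eqref{eq:average}.
\end{proof}

\begin{rem}
By \eqref{eq:key}, \(e^{\kappa|\partial_su^s|}\le C(M-\Del u^s)\), and the
right-hand side has integral \(CM\) over \(\T^n\). Jensen's inequality in \(s\)
then gives
\[
\int_{\T^n}\exp\Bigl(\frac{\kappa|u^\ep-u|(x,t)}{\ep}\Bigr)\,dx
\le\frac1\ep\int_0^\ep\int_{\T^n}e^{\kappa|\partial_su^s(x,t)|}\,dx\,ds\le C .
\]
In particular, the error is \(O(\ep)\) in \(L^p(\T^n)\) for every finite \(p\),
uniformly in \(t\in[0,T]\).
\end{rem}

\end{document}
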